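\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
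\newcommand{\M}{\mathrm M}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[The inverse problem for varieties of $\GL_n$-type]{The inverse problem for abelian varieties genuinely of $\GL_n$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian variety genuinely of $\GL_n$-type over a number field $k$ has a coefficient field, a system of inner twists, and a building block with its endomorphism algebra. We show that these invariants can be prescribed over any given $k$, for infinitely many $n$, whenever the coefficient field is abelian and the algebra lies in the Schur subgroup of the Brauer group. In particular, every abelian number field and every rational division quaternion algebra is the endomorphism algebra of a geometrically simple abelian variety over $\Q$, with all endomorphisms defined over $\Q$. For building blocks with center $\Q$, we obtain a complete classification of the invariants that occur. The attached Galois representations have the largest possible semisimple monodromy. The proof realizes the group algebra of any finite \'etale group scheme as the geometric endomorphism algebra of a Prym variety over $k$.
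\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field, and let $A/k$ be an abelian variety genuinely of $\GL_n$-type in the sense of Fit\'e, Florit and Guitart \cite{FFG}. Then $A_\kbar$ is isogenous to a power of a simple abelian variety $B$, its building block. Write $D=\End^0(B)$, and let $F\subseteq H$ be the centers of $D$ and of $\End^0(A)$. The Galois group acts on $\End^0(A_\kbar)$ by conjugation through a homomorphism
$$
\alpha\colon G_k\rightarrow H^\times/F^\times ,
$$
whose values generate $H$ over $F$. We call $(D,H,\alpha)$ the \emph{datum} of $A$. It determines $\End^0(A)$, the field of definition of the endomorphisms, the inner twists, the nebentype, and Ribet's cohomology class of $B$.

This article is concerned with the question of which data occur. Over $\C$, the possible algebras $D$ were determined by Albert and Shimura \cite{Shi63}. Over a fixed number field one needs rational points on Shimura varieties, and much less is known. For $k=\Q$ and $n=2$ the examples come from newforms \cite{Rib92, Pyl04}, whose coefficient fields we do not know how to prescribe. The curves of \cite{Mes91, TTV91, Ell01} have multiplication by certain subfields of cyclotomic fields, in general defined only after a base extension. Restriction of scalars and twisting by Artin representations produce many algebras over $\Q$, but no new geometrically simple varieties. A family with $n=4$, $D=\Q$ and $H=\Q(\sqrt{\pm2})$ is constructed in \cite[\S8]{FFG}. More recently, Mudigonda \cite{Mud26} has prescribed Galois actions on endomorphism algebras by means of the theorem of Moret-Bailly, which gives no control of the base field beyond local conditions.

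Recall that the \emph{Schur group} $S(F)\subseteq\Br(F)$ consists of the classes of the central simple $F$-algebras that are spanned by a finite group of units. For a maximal subfield $E$ of $\End^0(A)$ and a prime $\Ll$ of $E$, let $\varrho_\Ll\colon G_k\rightarrow\GL_n(E_\Ll)$ be the representation attached to $A$.

\begin{theorem*}
Let $k$ be a number field. Let $F\subseteq H$ be finite abelian extensions of $\Q$, let $D$ be a central division $F$-algebra with class in $S(F)$, and let $\alpha\colon G_k\rightarrow H^\times/F^\times$ be a continuous homomorphism whose values generate $H$ over $F$. There is an integer $n_0\geq 1$ such that, for every sufficiently large multiple $n$ of $n_0$, there are infinitely many abelian varieties $A/k$, pairwise nonisogenous over $\kbar$, with the following properties:
\begin{enumerate}[i)]
\item $A$ is genuinely of $\GL_n$-type and has datum $(D,H,\alpha)$.
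\item For every $\Ll$, the derived group of the identity component of the Zariski closure of $\varrho_\Ll(G_k)$ is, over $\overline E_\Ll$, the group $\Sp_n$ if $D$ has Albert type $\mathrm I$ or $\mathrm{II}$, the group $\SO_n$ if it has type $\mathrm{III}$, and the group $\SL_n$ if it has type $\mathrm{IV}$.
\end{enumerate}
\end{theorem*}

By a theorem of Benard and Fields, $S(\Q)$ consists of the classes of all quaternion algebras over $\Q$ (see \cite{Yam74}). Taking $H=F$ and $\alpha$ trivial, we obtain the following.

\begin{corollary}\label{cor:simple}
Let $D$ be an abelian number field, or a division quaternion algebra over $\Q$. There are infinitely many abelian varieties $A/\Q$, all of one dimension and pairwise nonisogenous over $\Qbar$, such that
$$
\End^0(A)=\End^0(A_\Qbar)\simeq D.
$$
\end{corollary}

To our knowledge, this is new already for general real quadratic fields and for general indefinite quaternion algebras. When $F=\Q$, the hypotheses of the Main Theorem are also necessary, so it classifies the data with center $\Q$ (Corollary \ref{cor:centerQ}). We also deduce that every finite order character is a nebentype, and that every element of $H^2(G_k,\Q^\times)[2]$ is the class of an abelian $k$-variety with endomorphism ring $\Z$.

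The theorem is not a full solution of the inverse problem. It says nothing about nonabelian $H$, nor about algebras outside the Schur group, and Proposition \ref{prop:groups} shows that our method cannot reach these. Moreover, $n$ is large and depends on the datum. Some dependence is expected, since Coleman's conjecture (see \cite{BFGR06}) allows only finitely many endomorphism algebras over $\Q$ in each dimension.

The Main Theorem is deduced from the following statement.

\begin{theorem}\label{thm:groupalgebra}
Let $\Gamma$ be a finite group with a continuous action of $G_k$ by automorphisms. For every sufficiently large integer $e$, there is an abelian variety $P/k$ of dimension $e|\Gamma|$ with a $G_k$-equivariant isomorphism of algebras
$$
\Q[\Gamma]\simeq\End^0(P_\kbar).
$$
\end{theorem}

The variety $P$ is a Prym variety. Over $\C$, the monodromy of the universal family of $\Gamma$-covers of curves is known to be large in many cases, by work of Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM15} and of Landesman, Litt and Sawin \cite{LLS24}. But the base of that family is a Hurwitz space, on which one does not know how to find sufficiently general $k$-rational points. We instead fix one $\Gamma$-cover $Y\rightarrow C$ over $k$, obtained from a construction of Serre \cite{Ser58}, and vary a double cover of $C$. The base is then an open subset of an affine space, so Hilbert's irreducibility theorem applies. No realization of $\Gamma$ over $k$ or $k(t)$ is needed. The idea of obtaining large monodromy from the quadratic twists of a fixed local system is due to Katz \cite{Kat02}, and our treatment of the vanishing cycles is an equivariant form of the classical argument of Lefschetz (see \cite{Lam81}).

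In \S\ref{sec:data} we recall the invariants of \cite{FFG}. In \S\ref{sec:groups} we determine which data come from finite groups with Galois action. The family of Prym varieties is constructed in \S\ref{sec:family}, and its monodromy is computed in \S\ref{sec:monodromy}. Both theorems are proved in \S\ref{sec:proof} by specialization. The applications are collected in \S\ref{sec:applications}.

\textbf{Notation and terminology.} We fix an algebraic closure $\kbar\subseteq\C$ of $k$ and put $G_k=\Gal(\kbar/k)$. Continuity of maps from $G_k$ to abstract groups refers to the discrete topology on the target. For an abelian variety $A$, the algebra $\End^0(A)$ is spanned over $\Q$ by the endomorphisms defined over the base field of $A$. The \emph{degree} of a central simple algebra is the square root of its dimension over its center. We identify a finite group with $G_k$-action with the corresponding finite \'etale group scheme over $k$.

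\section{The datum of an abelian variety}\label{sec:data}

An abelian variety $A$ is of \emph{$\GL_n$-type} if $\End^0(A)$ contains a number field of degree $2\dim(A)/n$. It is \emph{genuinely} of $\GL_n$-type if in addition it is simple and no simple factor of $A_\kbar$ is of $\GL_m$-type with $m<n$.

\begin{definition}
A \emph{datum} over $k$ is a triple $(D,H,\alpha)$. Here $D$ is a finite dimensional division $\Q$-algebra with center $F$, the field $H$ is a finite extension of $F$, and $\alpha\colon G_k\rightarrow H^\times/F^\times$ is a continuous homomorphism whose values generate $H$ over $F$. We call $F$ the \emph{center} of the datum.
\end{definition}

We also write $\alpha(s)$ for a representative in $H^\times$, chosen to be locally constant in $s$. The following facts are proved in \cite[\S\S2--4]{FFG}.

\begin{proposition}[Fit\'e--Florit--Guitart]\label{prop:FFG}
Let $A/k$ be genuinely of $\GL_n$-type. Then $A_\kbar$ is isogenous to a power of a simple abelian variety $B$. Put $D=\End^0(B)$, and let $F$ and $H$ be the centers of $D$ and $\End^0(A)$.
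\begin{enumerate}[i)]
\item We have $F\subseteq H$, and there is a unique datum $(D,H,\alpha)$ such that
$$
{}^s\varphi=\alpha(s)\varphi\alpha(s)^{-1}\qquad\text{for all } s\in G_k,\ \varphi\in\End^0(A_\kbar).
$$
\item The algebras $\End^0(A)$ and $D\otimes_FH$ have the same class in $\Br(H)$.
\item If $F$ is totally real, then $H/F$ is abelian, $\alpha(s)\overline{\alpha(s)}\in F^\times$, and the map $\varepsilon(s)=\alpha(s)/\overline{\alpha(s)}$ is a character of $G_k$.
\end{enumerate}
\end{proposition}

The character $\varepsilon$ is the \emph{nebentype} of $A$. For $\sigma\in\Aut(H/F)$, the character $\chi_\sigma(s)=\sigma(\alpha(s))/\alpha(s)$ is the \emph{inner twist} relative to $\sigma$.

\section{Data arising from finite groups}\label{sec:groups}

\begin{definition}\label{def:presentation}
A \emph{finite presentation} of a datum $(D,H,\alpha)$ with center $F$ consists of:
\begin{enumerate}[a)]
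\item a matrix algebra $\cX$ over $D$, with an $F$-algebra embedding $H\hookrightarrow\cX$;
\item a finite group $\Gamma$ with a continuous action of $G_k$;
\item a surjective algebra homomorphism $\Q[\Gamma]\rightarrow\cX$ which is $G_k$-equivariant, where $s\in G_k$ acts on $\cX$ as conjugation by $\alpha(s)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:groups}
A datum $(D,H,\alpha)$ has a finite presentation if and only if $H/\Q$ is abelian and the class of $D$ lies in $S(F)$.
\end{proposition}

\begin{proof}
Suppose that the two conditions hold. There is a finite subgroup $\Gamma_1$ of some $\GL_u(D)$ which spans $\M_u(D)$ over $F$. Let $m$ be the exponent of the finite group $\alpha(G_k)$. By the Kronecker--Weber theorem, $H$ is contained in $M=\Q(\mu_N)$ for some multiple $N$ of $m$.

We regard $M$ as a subalgebra of $\End_F(M)$, and we set
$$
\Gamma_2=\mu_N\rtimes\Gal(M/F)\subseteq\End_F(M)^\times .
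$$
The group $\mu_N$ spans $M$ over $\Q$, and $\Gal(M/F)$ is an $M$-basis of $\End_F(M)$. Hence $\Gamma_2$ spans $\End_F(M)$ over $\Q$. For $a=\alpha(s)$, $\zeta\in\mu_N$ and $\sigma\in\Gal(M/F)$, we have
$$
a\cdot\zeta\sigma\cdot a^{-1}=\zeta\,\frac{a}{\sigma(a)}\,\sigma .
$$
Since $a^m\in F$, the quotient $a/\sigma(a)$ lies in $\mu_m\subseteq\mu_N$. Thus $\alpha(s)$ normalizes $\Gamma_2$. As $F^\times$ is central in $\End_F(M)$, conjugation by $\alpha(s)$ defines a continuous action of $G_k$ on $\Gamma_2$.

Let $G_k$ act trivially on $\Gamma_1$, and put
$$
\Gamma=\Gamma_1\times\Gamma_2,\qquad\cX=\M_u(D)\otimes_F\End_F(M),
$$
with $H$ embedded in the second factor. The natural map $\Q[\Gamma]\rightarrow\cX$ is equivariant. Its image contains $1\otimes\End_F(M)$, hence $F$, and hence also $\M_u(D)\otimes1$. It is therefore surjective.

Conversely, suppose given a finite presentation. Clearly $[D]\in S(F)$. Fix an embedding $F\subseteq\C$, and let $\rho\colon\cX\rightarrow\M_r(\C)$ be the corresponding irreducible representation. The field $F$ is generated by the values of the character of $\rho$ on $\Gamma$, so $F\subseteq\Q^{\mathrm{ab}}$.

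Let $a=\alpha(s)$, and choose $b\in\C$ with $b^m=a^m\in F$. The matrix $\rho(a)/b$ has finite order and normalizes $\rho(\Gamma)$, so together they generate a finite group. Hence $\Tr(\rho(a)\rho(\gamma))/b\in\Q^{\mathrm{ab}}$ for all $\gamma\in\Gamma$. The numerator lies in $F$, and it is nonzero for some $\gamma$ because $\Gamma$ spans $\cX$. Thus $b\in\Q^{\mathrm{ab}}$. The eigenvalues of $\rho(a)$ are products of $b$ with roots of unity, and they include all the $F$-conjugates of $a$. Therefore $H$ embeds in $\Q^{\mathrm{ab}}$.
\end{proof}

\section{A family of Prym varieties}\label{sec:family}

In this section and the next, $\Gamma$ is any finite \'etale group scheme over $k$. The following lemma is a variant of Serre's construction \cite{Ser58} of complete intersections with a free action.

\begin{lemma}\label{lemma:curve}
There is a smooth, projective, geometrically connected curve $Y/k$ with a free action of $\Gamma$ such that $C=Y/\Gamma$ has a $k$-rational point.
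\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $\Gamma$, with its regular action. Put $m=2|\Gamma|$, and let $\Gamma$ act on $\PP^m=\PP(k\oplus R\oplus R)$. Each eigenspace on $R_\kbar$ of an element $\gamma\neq1$ has dimension at most $|\Gamma|/2$. Hence the locus $Z\subseteq\PP^m$ of points with nontrivial stabilizer has dimension at most $m-2$.

Let $\pi\colon\PP^m\rightarrow Q$ be the quotient by $\Gamma$. The variety $Q$ is projective over $k$. Away from $\pi(Z)$ it is smooth and $\pi$ is a $\Gamma$-torsor. Let $q\in Q(k)$ be the image of a rational point outside $Z$.

Embed $Q$ in a projective space and consider the linear system cut out by the quadrics through $q$. Its only base point is $q$, and the differentials of its members span the cotangent space at $q$. By Bertini's theorem, $m-1$ general members defined over $k$ meet in a smooth curve $C$ which contains $q$ and avoids $\pi(Z)$. The curve $Y=\pi^{-1}(C)$ is \'etale over $C$, and so it is smooth. It is a complete intersection of $m-1$ hypersurfaces in $\PP^m$, and so it is geometrically connected.
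\end{proof}

Fix such a cover $\pi\colon Y\rightarrow C$, and let $g$ be the genus of $C$. Let $e\geq2g+1$ be an integer, and put $d=e-g+1$. Since $C(k)\neq\emptyset$, there is a line bundle $L$ of degree $d$ on $C$. Let $\Aff$ be the affine space over $k$ attached to $H^0(C,L^{\otimes2})$. As $2d-4\geq2g-1$, the restriction map
\begin{equation}\label{eq:separation}
H^0(C_\C,L^{\otimes2})\rightarrow H^0(Z,L^{\otimes2}|_Z)
\end{equation}
is surjective for every effective divisor $Z$ of degree at most $4$.

Let $T$ be the total space of $\pi^*L$. We write its points as pairs $(y,w)$ with $y\in Y$ and $w\in L_{\pi(y)}$. Define
$$
\cY=\{(h,y,w)\in\Aff\times T\ :\ w^2=h(\pi(y))\}.
$$
The group scheme $\Gamma$ acts on $\cY$ through $Y$, and this action commutes with the involution $\iota\colon w\mapsto-w$.

Let $U\subseteq\Aff$ be the open set of sections with $2d$ simple zeros. For $h\in U$, the fiber $Y_h$ is a smooth, projective, geometrically connected double cover of $Y$. Let
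$$
\cP\rightarrow U
$$
be the abelian scheme of Prym varieties, that is, the image of $1-\iota$ on the relative Jacobian. Pushforward gives an action of $\Gamma$ on $\cP$. In particular, for $h\in U(k)$ the fiber $P_h$ comes with a $G_k$-equivariant homomorphism
\begin{equation}\label{eq:action}
\Q[\Gamma]\rightarrow\End^0(P_{h,\kbar}).
\end{equation}

Fix $h_0\in U(\C)$, and set
$$
\Pi=\pi_1(U(\C),h_0),\qquad V=H_1(P_{h_0}(\C),\Q)=H_1(Y_{h_0}(\C),\Q)^{\iota=-1}.
$$
The intersection pairing $\langle\cdot,\cdot\rangle$ is nondegenerate on $V$. The actions of $\Pi$ and $\Gamma$ on $V$ commute and preserve it.

\begin{lemma}\label{lemma:free}
The $\Q[\Gamma]$-module $V$ is free of rank $2e$. In particular, \eqref{eq:action} is injective and $\dim(P_h)=e|\Gamma|$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts freely on $Y$ and on $Y_{h_0}$. The quotients have Euler characteristics $2-2g$ and $2(2-2g)-2d$. By lifting triangulations, we find
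$$
[H_1(Y)]=2[\Q]+(2g-2)[\Q[\Gamma]],\qquad[H_1(Y_{h_0})]=2[\Q]+(4g-4+2d)[\Q[\Gamma]]
$$
in the representation ring of $\Gamma$ over $\Q$. The class of $V$ is the difference.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

Throughout this section we work over $\C$, so the Galois action on $\Gamma$ plays no role.

\begin{lemma}\label{lemma:invariants}
We have $V^\Pi=0$.
\end{lemma}

\begin{proof}
Since $L^{\otimes2}$ has no base points, the projection $\cY\rightarrow T$ is a bundle of affine spaces. Hence $\cY$ is smooth and irreducible, and $\cY\rightarrow Y$ is a homotopy equivalence. It follows that $\iota$ acts trivially on $H^1(\cY,\Q)$.

Let $\overline\cY$ be a smooth compactification of $\cY$. It also compactifies the total space of the smooth proper family $\cY|_U\rightarrow U$. By Deligne's theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{Del71}, the restriction map
$$
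H^1(\overline\cY,\Q)\rightarrow H^1(Y_{h_0},\Q)^\Pi
$$
is surjective. It factors through $H^1(\cY,\Q)$, so every invariant class is fixed by $\iota$. We conclude by Poincar\'e duality.
\end{proof}

\begin{lemma}\label{lemma:vanishing}
There is a class $\delta\in V$ with the following properties.
\begin{enumerate}[i)]
\item The classes $\gamma\delta$, for $\gamma\in\Gamma$, are linearly independent and pairwise orthogonal.
\item Let $N(v)=\sum_{\gamma\in\Gamma}\langle v,\gamma\delta\rangle\gamma\delta$. The image of $\Pi$ in $\GL(V)$ is generated by the elements $1+pNp^{-1}$, for $p\in\Pi$.
\item For every $\gamma\in\Gamma$ there is $p_\gamma\in\Pi$ with $p_\gamma\delta=\pm\gamma\delta$.
\item The classes $p\delta$, for $p\in\Pi$, span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\Aff\setminus U$, and consider the incidence variety
$$
I=\{(h,y)\in\Aff\times Y\ :\ h\text{ vanishes to order at least }2\text{ at }\pi(y)\}.
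$$
By \eqref{eq:separation}, it is a vector bundle over $Y$, of total dimension $\dim(\Aff)-1$. As $Y$ is connected, $I$ is irreducible. Its image in $\Aff$ is $\Delta$. Let $\Delta^\circ\subseteq\Delta$ be the locus of sections with one double zero and $2d-2$ simple zeros, and let $I^\circ\subseteq I$ be its preimage. By \eqref{eq:separation} again, $I^\circ$ is a dense open subset of $I$. Thus $I^\circ$ is connected and $\Delta$ is an irreducible hypersurface.

Let $h_1\in\Delta^\circ$ have its double zero at $x_1\in C$, and trivialize $L$ near $x_1$. By the Morse lemma with parameters, for $h$ near $h_1$ there is a local coordinate $x$ near $x_1$, depending holomorphically on $h$, in which
$$
h=x^2-t(h).
$$
The differential of $t$ at $h_1$ is $h\mapsto-h(x_1)$, which is nonzero. Near $h_1$ the hypersurface $\Delta$ is therefore smooth, with equation $t=0$. The curve $Y_{h_1}$ has one node over each $y\in\pi^{-1}(x_1)$, and no other singularity. Near each node, $\cY$ has equation $(x+w)(x-w)=t$.

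Let $\delta_y$ be the vanishing cycle of the node over $y$, which is defined up to sign. The involution $\iota$ interchanges $x+w$ and $x-w$, and so $\iota\delta_y=-\delta_y$. Moreover, $\delta_{\gamma y}=\pm\gamma\delta_y$. Fix $y$, and let $\delta\in V$ be the transport of $\delta_y$ to $h_0$ along a fixed path in $U$.

The vanishing cycles are represented by disjoint circles. Since $2d-2>0$, the normalization of $Y_{h_1}$ is a ramified double cover of $Y$, and is therefore connected. Hence the complement of these circles in a nearby fiber is connected, and their classes are linearly independent. This proves $i)$.

By the Picard--Lefschetz formula, a suitably oriented small loop around $\Delta$ at $h_1$ acts as $1+N$. Since $\Aff$ is simply connected and $\Delta$ is irreducible, the conjugates of this loop generate $\Pi$. This proves $ii)$.

Given $\gamma\in\Gamma$, choose a path in $I^\circ$ from $(h_1,y)$ to $(h_1,\gamma y)$. It projects to a loop in $\Delta^\circ$, which we push off to a loop in $U$ inside a small tubular neighborhood of $\Delta^\circ$. Along the path, the node over $y$ moves to the node over $\gamma y$. The loop in $U$ therefore carries $\delta_y$ to $\pm\delta_{\gamma y}$, which gives $iii)$.

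Finally, suppose that $v\in V$ is orthogonal to every $p\delta$. By $iii)$ it is orthogonal to every $p\gamma\delta$, so it is killed by every $pNp^{-1}$. By $ii)$ and Lemma \ref{lemma:invariants}, we get $v=0$. This proves $iv)$.
\end{proof}

By part $i)$ and the nondegeneracy of the pairing, we have
\begin{equation}\label{eq:N}
N^2=0,\qquad N(V)=\Q[\Gamma]\delta\simeq\Q[\Gamma].
\end{equation}
Let $G$ be the Zariski closure of the image of $\Pi$ in $\GL(V)$. It is generated by the one-parameter groups $t\mapsto1+tpNp^{-1}$. Hence $G$ is connected, and its Lie algebra is generated by the conjugates of $N$. In particular, every subgroup of finite index in $\Pi$ has Zariski dense image in $G$.

\begin{proposition}\label{prop:commutant}
We have $\End_G(V)=\Q[\Gamma]$.
\end{proposition}

\begin{proof}
Let $f\in\End_G(V)$. It commutes with $N$, so it preserves $N(V)$. By \eqref{eq:N}, there is $a\in\Q[\Gamma]$ with $f(\delta)=a\delta$. The map $f-a$ commutes with $\Pi$ and kills $\delta$, so it kills every $p\delta$. By part $iv)$ of Lemma \ref{lemma:vanishing}, we have $f=a$.
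\end{proof}

The rest of this section is needed only for part $ii)$ of the Main Theorem. The next lemma is a crude form of well known results on linear groups containing an element of small rank.

\begin{lemma}\label{lemma:Lie}
Let $W$ be a complex vector space of dimension $n$, and let $\g$ be the Lie algebra of a connected irreducible algebraic subgroup of $\GL(W)$. Suppose that $\g$ is generated by the conjugates of a nilpotent element $N$ of rank $r\geq1$. If $n>248r^2$, then $\g$ is $\mathfrak{sl}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$.
\end{lemma}

\begin{proof}
The algebra $\g$ is irreducible and consists of matrices of trace zero, so it is semisimple. Suppose that $\g=\g_1\oplus\g_2$ with both ideals nonzero. Then $W=W_1\otimes W_2$ and $N=N_1\otimes1+1\otimes N_2$, with $N_1$ and $N_2$ nilpotent and nonzero. By the Jacobson--Morozov theorem, $N_1$ is conjugate to all its nonzero multiples. Hence $1\otimes N_2$ lies in the closure of the orbit of $N$, and $\dim(W_1)\leq r$. By symmetry $n\leq r^2$, a contradiction. Thus $\g$ is simple.

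The closure of a nonzero nilpotent orbit of $\g$ contains the orbit of long root elements \cite[\S4.3]{CM93}. These elements therefore have rank at most $r$ on $W$. If $j$ of them generate $\g$, then the sum of their images is a nonzero submodule of $W$, and so
\begin{equation}\label{eq:generators}
n\leq jr.
\end{equation}
The long root elements span $\g$, so $\dim(\g)\geq n/r>248$. Hence $\g$ is classical, of rank $m\geq11$.

Each of the $2m$ Chevalley generators of $\g$ is a sum of at most two long root elements. In type $\mathrm C$, where $\g$ is the symmetric square of the standard representation, this is the identity $4xy=(x+y)^2-(x-y)^2$. In type $\mathrm B$, a short root vector has the form $x\wedge v$ with $x$ isotropic and $v\in x^\perp$, and $v$ is a sum of two isotropic vectors of $x^\perp$. In types $\mathrm A$ and $\mathrm D$ all roots are long.

Now \eqref{eq:generators} gives $n\leq4mr$. It follows that $m>62r$, and hence that $n<m^2/2$. By Weyl's dimension formula, the only nontrivial irreducible representations of such small dimension of a classical Lie algebra of rank $m\geq11$ are the standard one and its dual.
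\end{proof}

For an irreducible complex representation $\rho$ of $\Gamma$, put $V_\rho=\Hom_\Gamma(\rho,V\otimes\C)$. Then $V\otimes\C=\bigoplus_\rho\rho\otimes V_\rho$.

\begin{proposition}\label{prop:big}
Let $\rho$ have dimension $r$, put $n=2er$, and suppose that $e>124r$. Then $V_\rho$ has dimension $n$. The image of $G_\C$ in $\GL(V_\rho)$ is $\Sp_n$ if $\rho$ is orthogonal, $\SO_n$ if $\rho$ is symplectic, and $\SL_n$ if $\rho$ is not self-dual.
\end{proposition}

\begin{proof}
The dimension is given by Lemma \ref{lemma:free}. The $\Pi$-module $V$ is semisimple \cite[Th\'eor\`eme 4.2.6]{Del71}. Proposition \ref{prop:commutant} then shows that the $V_\rho$ are irreducible and pairwise nonisomorphic. By \eqref{eq:N}, the rank of $N$ on $V_\rho$ is $r$, so Lemma \ref{lemma:Lie} applies.

The intersection pairing identifies the dual of $V_\rho$ with $V_{\rho^\vee}$. If $\rho$ is not self-dual, then neither is $V_\rho$, and the image is $\SL_n$. If $\rho$ is self-dual, the alternating pairing on $\rho\otimes V_\rho$ is the product of the invariant form on $\rho$ with a $G$-invariant form on $V_\rho$. These two forms have opposite signs.
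\end{proof}

\section{Specialization}\label{sec:proof}

Let $X$ be a dense open subset of an affine space over $k$, and let $\mathcal A\rightarrow X$ be an abelian scheme. For a prime $\ell$, let $\mathcal G_\ell$ be the image of $\pi_1^{\text{\'et}}(X)$ on the $\ell$-adic Tate module. For $x\in X(k)$, let $\mathcal G_{\ell,x}\subseteq\mathcal G_\ell$ be the image of $G_k$ on the Tate module of $\mathcal A_x$. We use two known results.

\begin{theorem}[Serre, Hui]\label{thm:specialization}
\leavevmode
\begin{enumerate}[i)]
\item For a given $\ell$, we have $\mathcal G_{\ell,x}=\mathcal G_\ell$ for all $x\in X(k)$ outside a thin set. In particular, such points $x$ exist.
\item If $\mathcal G_{\ell,x}$ is open in $\mathcal G_\ell$ for one prime $\ell$, then it is open for all $\ell$.
\end{enumerate}
\end{theorem}

Part $i)$ is the form of Hilbert's irreducibility theorem in \cite[\S10.6]{Ser97}. Part $ii)$ is the main result of \cite{Hui12}.

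Call $h\in U(k)$ \emph{generic} if, for the family $\cP\rightarrow U$, the group $\mathcal G_{\ell,h}$ is open in $\mathcal G_\ell$ for all $\ell$. Transport along a path identifies $V_\ell(P_h)$ with $V\otimes\Q_\ell$, compatibly with $\Gamma$. If $h$ is generic, then every open subgroup of $\mathcal G_{\ell,h}$ contains the image of a subgroup of finite index in $\Pi$. Its Zariski closure therefore contains $G_{\Q_\ell}$.

Together with Lemma \ref{lemma:free}, the next proposition proves Theorem \ref{thm:groupalgebra}.

\begin{proposition}\label{prop:generic}
If $h\in U(k)$ is generic, then \eqref{eq:action} is an isomorphism. For every $j\geq1$ there are generic points $h_1,\dots,h_j\in U(k)$ such that $\Hom(P_{h_a,\kbar},P_{h_b,\kbar})=0$ for $a\neq b$.
\end{proposition}

\begin{proof}
Every endomorphism of $P_{h,\kbar}$ commutes with an open subgroup of $\mathcal G_{\ell,h}$, and hence with $G$. By Proposition \ref{prop:commutant}, the algebra $\End^0(P_{h,\kbar})\otimes\Q_\ell$ is contained in $\Q_\ell[\Gamma]$. Since \eqref{eq:action} is injective, it is an isomorphism.

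Apply Theorem \ref{thm:specialization} to the product family $\cP^j\rightarrow U^j$, and let $(h_1,\dots,h_j)$ be a point as in its part $i)$. Each $h_a$ is generic. As above, a homomorphism $P_{h_a,\kbar}\rightarrow P_{h_b,\kbar}$ commutes with the action of $G^j$. If $a\neq b$, then the $b$-th factor of $G^j$ acts trivially on the Tate module of the source. By Lemma \ref{lemma:invariants}, it has no invariants on that of the target. So the homomorphism is zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:groups}, the datum has a finite presentation $\Q[\Gamma]\rightarrow\cX\simeq\M_v(D)$. Let $t$ be the degree of $D$, so that $\cX$ has degree $r=vt$. Put $n_0=2r$. Choose $Y\rightarrow C$ as in Lemma \ref{lemma:curve}, and let
$$
n=2er,\qquad e>\max(2g,124r).
$$
Consider the family of \S\ref{sec:family} for this value of $e$, and let $h\in U(k)$ be generic.

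The kernel of $\Q[\Gamma]\rightarrow\cX$ is stable under $G_k$. Hence the central idempotent of $\Q[\Gamma]$ corresponding to $\cX$ is fixed by $G_k$, and it cuts out an abelian subvariety $P'\subseteq P_h$ defined over $k$. By Proposition \ref{prop:generic} and Lemma \ref{lemma:free}, we have
\begin{equation}\label{eq:dimension}
\End^0(P'_\kbar)=\cX,\qquad2\dim(P')=2er^2[F:\Q]=nr[F:\Q].
\end{equation}
An element $s\in G_k$ acts on $\cX$ as conjugation by $\alpha(s)$. Since the $\alpha(s)$ generate $H$ over $F$, the algebra $\cC=\End^0(P')$ is the centralizer of $H$ in $\cX$. By the double centralizer theorem, it is central simple over $H$ of degree $r/[H:F]$.

Let $f\in\cC$ be a primitive idempotent, and let $A\subseteq P'$ be the abelian subvariety that it cuts out. Then $A$ is simple over $k$, and $P'$ is isogenous to $A^c$ for some $c$. The division algebra $\End^0(A)=f\cC f$ has center $fH\simeq H$ and degree $r/(c[H:F])$. A maximal subfield $E$ of it therefore satisfies
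$$
[E:\Q]=\frac{r[F:\Q]}c=\frac{2\dim(A)}n ,
$$
so $A$ is of $\GL_n$-type.

By \eqref{eq:dimension}, the variety $P'_\kbar$ is isogenous to $B^v$, with $B$ simple, $\End^0(B)\simeq D$ and $2\dim(B)=nt[F:\Q]$. Subfields of $D$ have degree at most $t[F:\Q]$ over $\Q$. Hence $B$ is not of $\GL_m$-type for any $m<n$, and $A$ is genuinely of $\GL_n$-type. On $\End^0(A_\kbar)=f\cX f$, the element $s$ acts as conjugation by $f\alpha(s)$. So the datum of $A$ is $(D,H,\alpha)$, which proves $i)$.

For $ii)$, let $\Ll\mid\ell$ and fix an isomorphism $\overline E_\Ll\simeq\C$. Let $K/k$ be a finite extension such that $G_K$ acts trivially on $\Gamma$. Then $G_K$ acts on each $V_\rho$, and the Zariski closure of its image contains the image $G_\rho$ of $G_\C$. It also normalizes $G_\rho$, because the geometric fundamental group of $U$ is normal in $\pi_1^{\text{\'et}}(U)$.

The $G_K$-module $V_\ell(P')\otimes\C$ is a sum of modules $V_\rho$ with $\rho$ factoring through $\cX$. These are irreducible of dimension $n$, so the restriction of $\varrho_\Ll$ to $G_K$ is one of them. By Proposition \ref{prop:big}, the group $G_\rho$ is $\Sp_n$, $\SO_n$ or $\SL_n$. The identity component of its normalizer in $\GL_n$ is $\mathbb G_m\cdot G_\rho$. Hence the derived group in $ii)$ is $G_\rho$.

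The representation $\rho$ corresponds to an embedding $\tau\colon F\rightarrow\C$. It is self-dual exactly when $\tau$ is real. In that case it is orthogonal if $D\otimes_{F,\tau}\R$ is split, and symplectic otherwise. This gives the stated dependence on the Albert type.

Finally, by Proposition \ref{prop:generic}, the varieties $A$ obtained from generic points $h$ lie in at least $j$ isogeny classes over $\kbar$, for every $j$.
\end{proof}

\begin{remark}
For $D=F=H\subseteq\Q(\mu_N)$, the proof gives $n_0=2[\Q(\mu_N):F]$. The lower bound on $n$ depends on the genus of the curve in Lemma \ref{lemma:curve}, which we have not tried to make small.
\end{remark}

\section{Inner twists, nebentypes and building blocks}\label{sec:applications}

We say that a datum \emph{occurs over $k$} if it is the datum of an abelian variety genuinely of $\GL_n$-type over $k$, for some $n$.

\begin{corollary}\label{cor:centerQ}
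A datum $(D,H,\alpha)$ with center $\Q$ occurs over $k$ if and only if $H/\Q$ is abelian and $D$ is either $\Q$ or a quaternion algebra.
\end{corollary}

\begin{proof}
The conditions are necessary by part $iii)$ of Proposition \ref{prop:FFG} and Albert's classification. They are sufficient by the Main Theorem and the theorem of Benard and Fields.
\end{proof}

For abelian coefficient fields, the inner twists are subject only to the formal constraints.

\begin{corollary}
Let $F\subseteq H$ be abelian number fields, and let $D$ be a central division $F$-algebra with class in $S(F)$. For $\sigma\in\Gal(H/F)$, let $\chi_\sigma\colon G_k\rightarrow H^\times$ be continuous characters such that $\chi_{\sigma\tau}=\chi_\sigma\cdot{}^\sigma\chi_\tau$, and such that $\chi_\sigma\neq1$ for $\sigma\neq1$. Then some abelian variety genuinely of $\GL_n$-type over $k$ has coefficient field $H$, inner twists $\chi_\sigma$, and a building block with endomorphism algebra $D$.
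\end{corollary}

\begin{proof}
By Hilbert's Theorem 90, for each $s\in G_k$ there is a unique $\alpha(s)\in H^\times/F^\times$ with $\sigma(\alpha(s))/\alpha(s)=\chi_\sigma(s)$ for all $\sigma$. By uniqueness, $\alpha$ is a continuous homomorphism. No $\sigma\neq1$ fixes all the $\alpha(s)$, so they generate $H$ over $F$. The Main Theorem applies.
\end{proof}

\begin{corollary}\label{cor:nebentype}
Let $D$ be $\Q$ or a division quaternion algebra over $\Q$. Every finite order character $\varepsilon\colon G_k\rightarrow\Qbar^\times$ is the nebentype of an abelian variety genuinely of $\GL_n$-type over $k$, for some $n$, whose building block has endomorphism algebra $D$.
\end{corollary}

\begin{proof}
Let $\alpha(s)$ be a square root of $\varepsilon(s)$, and let $H$ be the cyclotomic field generated by these roots. Then $\alpha$ defines a homomorphism to $H^\times/\Q^\times$, and $\alpha(s)/\overline{\alpha(s)}=\varepsilon(s)$.
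\end{proof}

Let $B/\kbar$ be an abelian $k$-variety with $\End(B)=\Z$. Choose a locally constant system of isogenies $\mu_s\colon{}^sB\rightarrow B$. The cocycle $\mu_s\circ{}^s\mu_t\circ\mu_{st}^{-1}$ defines Ribet's class $c_B\in H^2(G_k,\Q^\times)$, where the action on $\Q^\times$ is trivial. Comparing polarizations shows that $c_B^2=1$ (see \cite{Rib92, Pyl04}). For elliptic curves, Elkies's boundedness conjecture \cite{Elk04} predicts that only finitely many primes are needed in the degrees of the $\mu_s$. Once the dimension is allowed to vary, there is no restriction at all.

\begin{corollary}
Every class in $H^2(G_k,\Q^\times)[2]$ is $c_B$ for some abelian $k$-variety $B$ with $\End(B)=\Z$.
\end{corollary}

\begin{proof}
Let $\xi$ be a cocycle in the given class. By Tate's theorem that $H^2(G_k,\Qbar^\times)=0$ for the trivial action (see \cite[\S6]{Rib92}), there is a locally constant map $\alpha\colon G_k\rightarrow\Qbar^\times$ with
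$$
\xi(s,t)=\alpha(s)\alpha(t)\alpha(st)^{-1}.
$$
By hypothesis, $\xi^2$ is the coboundary of a locally constant map $b\colon G_k\rightarrow\Q^\times$. Then $\alpha^2/b$ is a character of finite order. The field $H$ generated by the $\alpha(s)$ is thus contained in a field generated by roots of unity and square roots of rational numbers. So it is abelian.

Let $A$ be a variety with datum $(\Q,H,\alpha)$, and let $B$ be its building block. The quasi-isogenies $\alpha(s)^{-1}\colon{}^sA_\kbar=A_\kbar\rightarrow A_\kbar$ are compatible with all endomorphisms, and their cocycle is $\xi^{-1}$. The class of such a compatible system is independent of choices, and it is unchanged by isogeny or by passing to a power. Hence $c_B=[\xi]^{-1}=[\xi]$.
\end{proof}

\begin{example}
In \cite[\S3]{FFG} the authors ask for varieties genuinely of $\GL_n$-type, with $n>2$, which have Albert type I and whose building block has type II. Let $D$ be any indefinite division quaternion algebra over $\Q$, let $H=\Q(\sqrt m)$ be any real quadratic field that splits it, and let $K$ be any quadratic field. Put $\alpha(s)=1$ for $s\in G_K$, and $\alpha(s)=\sqrt m$ otherwise. By the Main Theorem and part $ii)$ of Proposition \ref{prop:FFG}, for infinitely many $n$ there are varieties $A/\Q$ genuinely of $\GL_n$-type with
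$$
\End^0(A)\simeq H,\qquad\End^0(A_K)=\End^0(A_\Qbar)\simeq D.
$$
The last isomorphism holds because $H$ is its own centralizer in $\End^0(A_\Qbar)$, which forces this algebra to have degree $2$.
\end{example}

\begin{example}
Take $k=\Q$, $D=\Q$, and an odd character $\varepsilon$ in Corollary \ref{cor:nebentype}. By the Main Theorem of \cite{FFG}, the representations $\varrho_\Ll$ are symplectic, and their similitude character is the product of $\varepsilon$ with the cyclotomic character. This product is even. By part $ii)$ of our Main Theorem, the image of $\varrho_\Ll$ is Zariski dense in $\GSp_n$. So for infinitely many $n$ there are compatible systems of even geometric representations of $G_\Q$ with Zariski dense image in $\GSp_n$. Mudigonda \cite{Mud26} has constructed such systems with $n=4$ over an unspecified totally real field.
\end{example}

\end{document}
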